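\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\funH}{\mathbf{H}}
\newcommand{\pos}[1]{[#1]_+}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
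\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Grr}{\operatorname{Gr}_{m,n}}

\title[The cluster structure of the quantum Grassmannian]
{A short route to the cluster structure of the quantum Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jensen, King and Su attached a pair of matrices $(\mB,\mL)$ to every cluster tilting
object of the Grassmannian cluster category. They showed that this pair is compatible
and follows mutation, and that the resulting quantum cluster algebra agrees with the
quantum Grassmannian over $\CC(q^{1/2})$. We give shorter proofs. The equations behind
compatibility turn out to determine $\mB$, so one calculation yields compatibility and
both mutation rules. The comparison with the quantum Grassmannian follows from division
by standard monomials, and holds already over $\CC[q^{\pm1/2}]$.

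\medskip
\noindent\emph{2020 Math. Subj. Class.} 13F60 (primary), 16G50, 20G42 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

The homogeneous coordinate ring $\CC[\Grr]$ of the Grassmannian is a cluster algebra,
by a theorem of Scott \cite{Sc}. Jensen, King and Su \cite{JKS1} modelled it on the
category $\CM(A)$ of Cohen--Macaulay modules over an order $A$ with centre
$Z=\CC[[t]]$. In \cite{JKS2} they found that the same category also carries a
quantisation, in the sense of Berenstein and Zelevinsky \cite{BZ}.

Their construction uses a vertex idempotent $e_0\in A$ and the numbers
\begin{gather*}
 \kappa(M,N)=\dim\operatorname{coker}\bigl(\Hom_A(M,N)\to\Hom_Z(e_0M,e_0N)\bigr),\\
 \lambda(M,N)=\kappa(N,M)-\kappa(M,N).
\end{gather*}
For a cluster tilting object $T=\bigoplus_iT_i$, let $\mB(T)$ be the exchange matrix of
the quiver of $\End_A(T)$ and let $\mL(T)=(\lambda(T_i,T_j))$. Our purpose is to give
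simpler proofs of the main theorem of \cite{JKS2} and of its application to the quantum
Grassmannian. The main theorem \cite[Thm.~6.3]{JKS2} is the following.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
For every cluster tilting object $T$ in $\CM(A)$, the pair $(\mB(T),\mL(T))$ is
compatible, and its mutation in any direction $k$ is $(\mB(\mu_kT),\mL(\mu_kT))$.
\end{theorem}

In \cite{JKS2} the mutation of $\mB$ needs a separate argument, adapted from
\cite{BIRS}, which builds approximations for $\mu_kT$ out of push-out diagrams, in two
cases. Here we observe that the $i$th column of $\mB(T)$ is the only integer combination
$\beta$ of the summands of $T$ such that
\[
 \rk\beta=0\qquad\text{and}\qquad\kappa(\beta,T_\ell)=-\delta_{i\ell}\quad\text{for all }\ell .
\]
These equations are needed for compatibility in any case. To prove the mutation rule, we
substitute the predicted column into them.

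The rank one modules $M_I$ and the quantum minors $\Delta_I$ are both labelled by the
$m$-subsets $I$ of $\{1,\dots,n\}$. A maximal non-crossing collection $\cS$ of labels
gives a cluster tilting object $T_\cS=\bigoplus_{I\in\cS}M_I$.

\begin{theorem}[Proposition~\ref{prop:seeds} and Theorem~\ref{thm:equal}]\label{thm:B}
The minors $\Delta_I$, $I\in\cS$, form a quantum seed with the pair
$(\mB(T_\cS),\mL(T_\cS))$. Its quantum cluster algebra over $\CC[q^{\pm1/2}]$ is equal to
the quantum Grassmannian $\CC_q[\Grr]$.
\end{theorem}

Over the field $\CC(q^{1/2})$ this is \cite[Thms.~6.5, 9.4]{JKS2}, and the cluster
structure goes back to Grabowski and Launois \cite{GL}. The proof in \cite{JKS2} combines
Scott's theorem and its upper cluster algebra version, the specialisation theorem of
\cite{GLS20}, the quantum standard monomial theorem of \cite{KLR} and the dimer
description of $\End_A(T_\cS)$ in \cite{BKM}. Equality over $\CC[q^{\pm1/2}]$ was left open
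there. Jensen and Su \cite{JS} have since proved it, for all partial flag varieties of
type~$A$, by adding the integral cluster structure on quantum unipotent cells
\cite{KKKO,GY21}. We use none of these results. Once the minors are known to be cluster
variables, we need only the Laurent phenomenon and two classical properties of
$\CC[\Grr]$: it is factorial, and the standard monomials form a basis.

Several ingredients have earlier sources. The compatibility calculation is in substance
that of Geiss, Leclerc and Schr\"oer \cite[\S10]{GLS13}, as adapted in \cite{JKS2}; see
\cite{GP} for general Hom-finite exact categories. Recovering $\mB$ from dimensions of Hom
spaces is an idea from \cite{GLS06}, where it is combined with tilting theory, and a form
of the non-degeneracy of $\kappa$ occurs in \cite{JKS3}. The trace argument in
Proposition~\ref{prop:loops} is Lenzing's \cite{Le}. The rank one formula for $\kappa$ and
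the comparison of exchange and Pl\"ucker relations follow \cite{JKS2}. Bounding the rank of
an upper cluster algebra by specialisation is the method of \cite{GLS20}, our use of
factoriality is in the spirit of \cite{GLSf}, and the final division is the usual one for
the subalgebra of maximal minors \cite[Ch.~3]{St}.

Sections~\ref{sec:quantum} and~\ref{sec:cat} state the results that we quote and prove
some preliminaries. Section~\ref{sec:kappa} establishes two properties of $\kappa$.
Theorem~\ref{thm:A} is deduced in Section~\ref{sec:seeds}, and Theorem~\ref{thm:B} in
Section~\ref{sec:qgr}.

\section{Quantum seeds and quantum minors}\label{sec:quantum}

Put $\kk=\CC[q^{\pm1/2}]$ and $\pos{x}=\max\{x,0\}$. We follow \cite{BZ}. Take a finite set
of indices, each \emph{mutable} or \emph{frozen}. Let $\mL=(\lambda_{j\ell})$ be a
skew-symmetric integer matrix on this set, and let $\mB=(b_{jk})$ be an integer matrix with
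one column for each mutable index $k$. The pair is \emph{compatible} if
$\sum_jb_{jk}\lambda_{j\ell}=d_k\delta_{k\ell}$ with all $d_k>0$. Its mutation at $k$ is
given by
\begin{align}
 b^*_{ji}&=\begin{cases}
 -b_{ji}&\text{if }k\in\{i,j\},\\
 b_{ji}+\pos{b_{jk}}\pos{b_{ki}}-\pos{-b_{jk}}\pos{-b_{ki}}&\text{otherwise,}
 \end{cases}\label{eq:Bmut}\\
 \lambda^*_{k\ell}&=-\lambda^*_{\ell k}
 =-\lambda_{k\ell}+\textstyle\sum_j\pos{b_{jk}}\lambda_{j\ell}\qquad(\ell\neq k),
 \label{eq:Lmut}
\end{align}
the other entries of $\mL$ being unchanged.

A \emph{quantum seed} $\Phi$ consists of a compatible pair and elements $X_i$ of a skew
field over $\kk$ such that $X_iX_j=q^{\lambda_{ij}}X_jX_i$ and the Laurent monomials
\begin{equation}\label{eq:monomial}
 X^{a}=q^{\frac12\sum_{i>j}a_ia_j\lambda_{ij}}X_1^{a_1}X_2^{a_2}\cdots
\end{equation}
are linearly independent over $\kk$. These monomials do not depend on how the indices are
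ordered. Mutating the seed at $k$ replaces $X_k$ by $X^{a^+}+X^{a^-}$, where $a^\pm_k=-1$
and $a^\pm_j=\pos{\pm b_{jk}}$ for $j\neq k$. The variables of all iterated mutations of
$\Phi$ generate the \emph{quantum cluster algebra} $C_q(\Phi)$ over $\kk$. The Laurent
phenomenon \cite[Cor.~5.2]{BZ}, in the form that allows non-inverted frozen variables
\cite[Thm.~2.15]{GY17}, says that
\begin{equation}\label{eq:laurent}
 C_q(\Phi)\subseteq\cT(\Phi):=
 \operatorname{span}_\kk\{X^a: a_j\geq0\text{ for all frozen }j\}.
\end{equation}

Fix $1\leq m<n$. The quantum matrix algebra $\cO$ is generated over $\kk$ by $z_{ia}$, for
$1\leq i\leq m$ and $1\leq a\leq n$, with the following relations, in which $i<j$ and $a<b$:
\begin{align*}
 z_{ia}z_{ib}&=qz_{ib}z_{ia},& z_{ia}z_{ja}&=qz_{ja}z_{ia},\\
 z_{ib}z_{ja}&=z_{ja}z_{ib},& z_{ia}z_{jb}&=z_{jb}z_{ia}+(q-q^{-1})z_{ja}z_{ib}.
\end{align*}
It is a noetherian domain, with skew field of fractions $\cF$, and the monomials ordered
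row by row form a $\kk$-basis. The \emph{quantum Grassmannian} $\CC_q[\Grr]$ is the
$\kk$-subalgebra generated by the minors
\[
 \Delta_I=\sum_{\sigma\in S_m}(-q)^{l(\sigma)}z_{1i_{\sigma(1)}}\cdots z_{mi_{\sigma(m)}},
 \qquad I=\{i_1<\dots<i_m\}.
\]
At $q^{1/2}=1$ these become the ordinary minors $D_I$, which generate $\CC[\Grr]$. We give
each minor degree $1$. Classically, $\CC[\Grr]$ is a unique factorisation domain of
dimension $m(n-m)+1$. Its degree $r$ part has a basis of \emph{standard monomials}
$D_{I_1}\cdots D_{I_r}$, where $I_1\leq\dots\leq I_r$ entry by entry.

Two $m$-subsets $I,J$ are \emph{non-crossing} if, possibly after interchanging them,
$J\setminus I=J'\sqcup J''$ with $J'<I\setminus J<J''$. Here an inequality between sets
is required of all pairs of elements. In that situation put
$c(I,J)=-c(J,I)=|J''|-|J'|$. We quote two identities between minors \cite{LZ,KLR}:
\begin{align}
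 \Delta_I\Delta_J&=q^{c(I,J)}\Delta_J\Delta_I
 &&(I,J\text{ non-crossing}),\label{eq:LZ}\\
 \Delta_{Kac}\Delta_{Kbd}&=q^{-1}\Delta_{Kab}\Delta_{Kcd}+q\,\Delta_{Kad}\Delta_{Kbc}
 &&(a<b<c<d).\label{eq:plucker}
\end{align}
In the second, $K$ is an $(m-2)$-set avoiding $a,b,c,d$, and $Kab=K\cup\{a,b\}$.

Finally, by Oh, Postnikov and Speyer \cite{OPS}, every maximal collection $\cS$ of pairwise
non-crossing $m$-subsets has $m(n-m)+1$ members, and any two such collections are joined by
\emph{square moves}. A square move exchanges $Kac$ and $Kbd$ in a collection containing
$Kab$, $Kbc$, $Kcd$ and $Kad$.

\section{Cluster tilting objects in $\CM(A)$}\label{sec:cat}

Consider the quiver with vertex set $\ZZ/n$ and arrows $x_a\colon a-1\to a$ and
$y_a\colon a\to a-1$, for $1\leq a\leq n$. The algebra $A$ is its complete path algebra
modulo the relations $xy=yx$ and $x^m=y^{n-m}$. We take the following facts from
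\cite{JKS1}; they are also recalled in \cite[\S4]{JKS2}.

The centre of $A$ is $Z=\CC[[t]]$, where $t=xy$, and $e_vAe_v\cong Z$ for each vertex $v$.
The category $\CM(A)$ consists of the $A$-modules that are free of finite rank over $Z$. It
is Krull--Schmidt and Frobenius, with indecomposable projective-injectives $P_v=Ae_v$. The
space $\Ext^1(M,N)$ is finite dimensional and dual to $\Ext^1(N,M)$. We write
$\rk M=\rk_Ze_0M$. The modules of rank one are the $M_I$, which have $Z$ at each vertex,
with $(x_a,y_a)$ acting as $(1,t)$ if $a\in I$ and as $(t,1)$ otherwise. The module $M_I$
is projective exactly when $I$ is a cyclic interval.

A basic object $T=\bigoplus_iT_i$ is \emph{cluster tilting} if
$\add T=\{N\in\CM(A):\Ext^1(T,N)=0\}$. Those with rank one summands are the objects
$T_\cS$. An index $k$ is mutable if $T_k$ is not projective. By general cluster tilting
theory \cite{IY,BIRS}, there is then a unique indecomposable $T_k^*\not\cong T_k$ for which
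$\mu_kT=(T/T_k)\oplus T_k^*$ is cluster tilting. Moreover, there are non-split
\emph{exchange sequences}
\begin{equation}\label{eq:exch}
 0\to T_k\to T_k'\to T_k^*\to0,\qquad 0\to T_k^*\to T_k''\to T_k\to0,
\end{equation}
whose maps are minimal $\add(T/T_k)$-approximations.

Put $\Gamma=\End_A(T)$ and $\funH=\Hom_A(T,-)$, so that $\funH$ identifies $\add T$ with
the finitely generated projective $\Gamma$-modules. Let $\rad$ denote the radical of
$\add T$. The arrows $i\to j$ of the \emph{quiver of $T$} are maps chosen to give a basis
of $(\rad/\rad^2)(T_i,T_j)$. The entry $b_{jk}$ of $\mB(T)$ is the number of arrows
$j\to k$ minus the number of arrows $k\to j$.

\begin{lemma}\label{lem:vertex}
For $M\in\CM(A)$ and any vertex $v$, the multiplication map $Ae_v\otimes_Ze_vM\to M$ is
injective and its image contains $t^nM$.
\end{lemma}

\begin{proof}
Travelling to $v$ along $x$ and back along $y$ shows that $t^n\in Ae_vA$. The kernel and
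cokernel vanish at $v$, so $t^n$ kills both. The kernel is torsion free, hence zero.
\end{proof}

\begin{lemma}\label{lem:gldim}
The kernel of a right $\add T$-approximation of an object of $\CM(A)$ lies in $\add T$.
Every finitely generated $\Gamma$-module has projective dimension at most~$3$.
\end{lemma}

\begin{proof}
An approximation is surjective, because $A\in\add T$. The long exact sequence then shows
that $\Ext^1(T,-)$ vanishes on its kernel. This proves the first claim, so each $\funH N$
has projective dimension at most $1$. A finitely generated $\Gamma$-module is the cokernel
of $\funH f$ for a map $f$ in $\add T$, and $\ker\funH f=\funH(\ker f)$.
\end{proof}

The next fact is known, by reduction to preprojective algebras (\cite[\S5]{Pr},
\cite[Prop.~4.2]{JKS2}). There it rests on a trace argument of Lenzing, as used in
\cite{GLS06}. Lemma~\ref{lem:vertex} lets us apply that argument directly.

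Recall from \cite{Le} that, over a noetherian ring $\Gamma$ of finite global dimension, an
endomorphism $f$ of a finitely generated module $V$ has a trace
$\tr(f|V)\in\Gamma/[\Gamma,\Gamma]$. It is the alternating sum of the matrix traces of a
lift of $f$ to a finite projective resolution, and
$\tr(f|V)=\tr(f|V')+\tr(f|V/V')$ for any $f$-stable submodule $V'$. Filtering by the
submodules $f^iV$ shows that a nilpotent endomorphism has trace zero.

\begin{proposition}\label{prop:loops}
No loop or $2$-cycle in the quiver of $T$ passes through a mutable vertex.
\end{proposition}

\begin{proof}
Suppose that $f\in\rad(T_k,T_k)$ is such a cycle, with $k$ mutable, and choose a projective
$P_v$ that it does not visit. By Lemma~\ref{lem:vertex}, the $f$-stable submodule
$P=Ae_vT_k$ lies in $\add P_v$ and contains $t^nT_k$. Some power of $f$ lies in
$t\End_A(T_k)$, so $f$ is nilpotent on $\funH T_k/\funH P$. Hence
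$\tr(f|\funH T_k)=\tr(f|\funH P)$, which gives
\begin{equation}\label{eq:trace}
 f\in[\Gamma,\Gamma]+\End_A(P_v).
\end{equation}
Let $\tau$ be the linear form on the path algebra that adds the coefficients of the
rotations of the cycle $f$. It kills commutators and cycles at $P_v$, and $\tau(f)=1$. Thus
\eqref{eq:trace} is contradicted as soon as $\tau$ descends to $\Gamma/\rad^3\Gamma$. For a
loop this is clear, so there are no loops at mutable vertices. For a $2$-cycle it suffices
to show that, for each $i$, the paths of length two from $i$ to $i$ are linearly independent
modulo $\rad^3$.

Let $g\colon E\to T_i$ have as components the arrows ending at $i$. Then $\funH g$ is a
projective cover of the radical of $\funH T_i$. So, within $\add T$, radical maps to $T_i$
factor through $g$, and maps killed by $g$ are radical. A linear dependence gives
$h\colon T_i\to E$ with $h\notin\rad^2$ and $gh\in\rad^3(T_i,T_i)=g\rad^2(T_i,E)$. Changing
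$h$ by an element of $\rad^2$, we may assume that $gh=0$. We claim that $h$ factors through
a map $W\to\ker g$ with $W\in\add(T/T_i)$. Both factors of $T_i\to W\to E$ are then radical,
a contradiction.

If $i$ is mutable, it carries no loop, so $g$ is the approximation $T_i''\to T_i$ and
$\ker g=T_i^*$. Since $\Ext^1(T_i,T_i)=0$, we can take $W=T_i'$. If $T_i$ is projective,
then $g$ is not surjective and so is a right $\add T$-approximation of its image. Hence
$W=\ker g$ lies in $\add T$. It has no summand $T_i$, since an injective summand would split
off $E$, whereas $W\to E$ is radical.
\end{proof}

Thus, for mutable $k$, the maps $T_k''\to T_k$ and, dually, $T_k\to T_k'$ are formed by the
arrows at $k$, and no cancellation occurs in $b_{jk}$. That is,
\begin{equation}\label{eq:middle}
 T_k'\cong\bigoplus_jT_j^{\pos{-b_{jk}}},\qquad T_k''\cong\bigoplus_jT_j^{\pos{b_{jk}}}.
\end{equation}
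Applying $\Hom_A(T_k,-)$ to the second exchange sequence also gives
\begin{equation}\label{eq:ext}
 \Ext^1(T_k,T_k^*)\cong\End_A(T_k)/\rad(T_k,T_k)=\CC .
\end{equation}

\section{The bilinear form $\kappa$}\label{sec:kappa}

Let $M,N\in\CM(A)$. By Lemma~\ref{lem:vertex}, a homomorphism $M\to N$ that vanishes on
$e_0M$ vanishes on $t^nM$, and so is zero. By the same lemma, any $Z$-linear map
$\phi\colon e_0M\to e_0N$ extends to $Ae_0M\supseteq t^nM$, so $t^n\phi$ extends to $M$.
We therefore have a natural exact sequence
\begin{equation}\label{eq:K}
 0\to\Hom_A(M,N)\to\Hom_Z(e_0M,e_0N)\to K(M,N)\to0
\end{equation}
in which $\kappa(M,N)=\dim K(M,N)$ is finite.

We extend $\kappa$ and $\lambda$ bilinearly, and $\rk$ linearly, to the split Grothendieck
group of $\CM(A)$, which is free on the indecomposables. Let $G_T$ be the subgroup with
basis $[T_i]$. For a bounded complex $N_\bullet$ put $[N_\bullet]=\sum_i(-1)^i[N_i]$, and
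let $\chi$ denote the alternating sum of the dimensions of homology. The long exact sequence
obtained from \eqref{eq:K} gives
\begin{equation}\label{eq:euler}
 \kappa(M,[N_\bullet])=\rk M\cdot\chi(e_0N_\bullet)-\chi\Hom_A(M,N_\bullet)
\end{equation}
whenever $e_0N_\bullet$ has finite dimensional homology. We use this formula twice.

\begin{lemma}\label{lem:defect}
Let $0\to X\to E\to Y\to0$ be exact in $\CM(A)$ and put $\rho=[E]-[X]-[Y]$. If
$\Ext^1(M,E)=0$, then
\[
 \kappa(M,\rho)=\dim\Ext^1(M,X),\qquad\kappa(\rho,M)=\dim\Ext^1(Y,M).
\]
\end{lemma}

\begin{proof}
Let $N_\bullet$ be the sequence, with $Y$ in degree $0$, so that $[N_\bullet]=-\rho$. Then
$e_0N_\bullet$ is split exact, and the only homology of $\Hom_A(M,N_\bullet)$ is
$\Ext^1(M,X)$, in degree $0$. So \eqref{eq:euler} gives the first formula. The second follows
in the same way from \eqref{eq:K} in the other variable, since also $\Ext^1(E,M)=0$.
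\end{proof}

\begin{lemma}\label{lem:unique}
An element $\gamma\in G_T$ is determined by $\rk\gamma$ and the numbers
$\kappa(\gamma,T_\ell)$.
\end{lemma}

\begin{proof}
Fix $j$. By Lemma~\ref{lem:gldim}, the simple $\Gamma$-module at $j$ has a finite resolution
$\funH N_\bullet$ with all $N_i\in\add T$. Thus
$\chi\Hom_A(T_\ell,N_\bullet)=\delta_{\ell j}$ for every $\ell$. In particular,
$e_0N_\bullet=\Hom_A(P_0,N_\bullet)$ has finite dimensional homology. By \eqref{eq:euler} and
linearity, the coefficient of $[T_j]$ in $\gamma$ is
$\rk\gamma\cdot\chi(e_0N_\bullet)-\kappa(\gamma,[N_\bullet])$.
\end{proof}

\section{Mutating the seed data}\label{sec:seeds}

We regard the $i$th column of $\mB(T)$ as the element $\beta_i=\sum_jb_{ji}[T_j]$ of $G_T$.

\begin{theorem}\label{thm:main}
Let $T$ be any cluster tilting object in $\CM(A)$. The pair $(\mB(T),\mL(T))$ is compatible,
with all $d_k=2$, and its mutation at any mutable index $k$ is $(\mB(\mu_kT),\mL(\mu_kT))$.
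\end{theorem}

\begin{proof}
The exchange sequences \eqref{eq:exch} give two classes of rank zero,
\[
 \rho'=[T_k']-[T_k]-[T_k^*],\qquad\rho''=[T_k'']-[T_k]-[T_k^*].
\]
Let $M$ be an indecomposable summand of $T\oplus T_k^*$. As $T$ and $\mu_kT$ are rigid,
Lemma~\ref{lem:defect} and \eqref{eq:ext} show that
\begin{equation}\label{eq:table}
 \kappa(M,\rho')=\kappa(\rho'',M)=\delta_{M,T_k^*},\qquad
 \kappa(M,\rho'')=\kappa(\rho',M)=\delta_{M,T_k}.
\end{equation}
By \eqref{eq:middle} we have $\beta_k=\rho''-\rho'$, and therefore
\begin{equation}\label{eq:dual}
 \rk\beta_k=0,\qquad\kappa(\beta_k,T_\ell)=-\delta_{k\ell},\qquad
 \kappa(T_\ell,\beta_k)=\delta_{k\ell}.
\end{equation}
Hence $\lambda(\beta_k,T_\ell)=2\delta_{k\ell}$, which is compatibility. For $\ell\neq k$,
\eqref{eq:table} gives $\lambda(\rho'',T_\ell)=0$, which is the rule \eqref{eq:Lmut}.

Now write the columns of the matrix \eqref{eq:Bmut} as elements of $G_{\mu_kT}$. By
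\eqref{eq:middle} they are
\[
 \gamma_k=\rho'-\rho'',\qquad
 \gamma_i=\beta_i+\pos{b_{ki}}\,\rho''-\pos{-b_{ki}}\,\rho'\quad(i\neq k).
\]
Note that $[T_k]$ cancels from $\gamma_i$, while $[T_k^*]$ has coefficient $-b_{ki}$. All
these classes have rank zero. Equations \eqref{eq:dual} hold for every cluster tilting object
and every mutable index. So, by Lemma~\ref{lem:unique} for $\mu_kT$, we need only check that
$\kappa(\gamma_i,-)$ is $-1$ on the $i$th summand of $\mu_kT$ and $0$ on the others.

Every value can be read off from \eqref{eq:table} and \eqref{eq:dual}, except
$\kappa(\gamma_i,T_k^*)$ for $i\neq k$. Since $\kappa(-,\rho')$ vanishes on $G_T$,
\[
 \kappa(\beta_i,T_k^*)=\kappa(\beta_i,[T_k']-[T_k])=-\pos{-b_{ik}}=-\pos{b_{ki}}.
\]
Thus $\kappa(\gamma_i,T_k^*)=-\pos{b_{ki}}+\pos{b_{ki}}=0$, which finishes the proof.
\end{proof}

For modules of rank one, the form $\lambda$ is easily evaluated.

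\begin{lemma}\label{lem:rankone}
If $I$ and $J$ are non-crossing, then $\lambda(M_I,M_J)=c(I,J)$.
\end{lemma}

\begin{proof}
Put $h_I(v)=|I\cap\{1,\dots,v\}|$ for $0\leq v\leq n$. For arbitrary $I$ and $J$, a family of
elements $f_v\in Z$ defines a homomorphism $M_I\to M_J$ exactly when
\begin{equation}\label{eq:maps}
 f_v=t^{h_I(v)-h_J(v)}f_0\quad\text{for all }v.
\end{equation}
Hence $\kappa(M_I,M_J)=\max(h_J-h_I)$. By skew-symmetry we may assume that
$J\setminus I=J'\sqcup J''$ with $J'<I\setminus J<J''$. Then $h_J-h_I$ rises from $0$ to
$|J'|$, falls to $-|J''|$ and returns to $0$. So $\kappa(M_I,M_J)=|J'|$ and
$\kappa(M_J,M_I)=|J''|$.
\end{proof}

\section{The quantum Grassmannian as a cluster algebra}\label{sec:qgr}

Write $p=q^{1/2}-1$. We first place the seeds of the objects $T_\cS$ inside $\cF$.

\begin{proposition}\label{prop:seeds}
For each maximal non-crossing collection $\cS$, the minors $\Delta_I$, $I\in\cS$, and the pair
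$(\mB(T_\cS),\mL(T_\cS))$ form a quantum seed $\Phi_\cS$. All these seeds are mutation
equivalent.
\end{proposition}

\begin{proof}
The commutation relations follow from \eqref{eq:LZ} and Lemma~\ref{lem:rankone}. Every label
can be reached from $\cS$ by square moves. So \eqref{eq:plucker} at $q=1$ shows that the $D_I$,
$I\in\cS$, generate the field of fractions of $\CC[\Grr]$. Their number is its transcendence
degree, so they are algebraically independent. A $\kk$-linear relation between ordered
monomials in the $\Delta_I$, divided by the largest possible power of $p$, would specialise to a
non-trivial relation between the $D_I$. Hence there is none, and $\Phi_\cS$ is a seed.

Let $\cS'$ arise from $\cS$ by a square move. As mutation is an involution, we may assume that
$Kac$ is replaced by $Kbd$, with $a<b<c<d$. The objects $T_\cS$ and $T_{\cS'}$ differ in one
summand, so they are related by mutation. By Theorem~\ref{thm:main}, so are their pairs of
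matrices. It remains to identify the new variable.

Let $u$ be $t$ at the vertices $a,a+1,\dots,b-1$ and $1$ at the others. Define $w$ in the same
way from $c,d$. By \eqref{eq:maps} we have a complex
\[
 0\to M_{Kac}\xrightarrow{\ (u,\,w)\ }M_{Kbc}\oplus M_{Kad}
 \xrightarrow{\ (w,\,-u)\ }M_{Kbd}\to0 .
\]
It is exact, since at each vertex $u$ or $w$ equals $1$, and it is non-split by the
Krull--Schmidt theorem. Permuting $a,b,c,d$ cyclically gives a non-split sequence in the other
direction, with middle term $M_{Kcd}\oplus M_{Kab}$. By \eqref{eq:ext}, these are the exchange
sequences.

Now $c(I,Kac)$ is $1$ for $I=Kab$ and is $-1$ for $I=Kcd,Kad,Kbc$. Also $c(Kcd,Kab)=-2$ and
$c(Kbc,Kad)=0$. By \eqref{eq:middle} and \eqref{eq:monomial}, the new variable is
\[
 \Delta_{Kac}^{-1}\bigl(q^{-1}\Delta_{Kab}\Delta_{Kcd}+q\,\Delta_{Kad}\Delta_{Kbc}\bigr),
\]
and this is $\Delta_{Kbd}$ by \eqref{eq:plucker}.
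\end{proof}

The seeds $\Phi_\cS$ thus define a single quantum cluster algebra $C_q(\Grr)\subseteq\cF$, which
contains every minor. Together with \eqref{eq:laurent}, this gives
\begin{equation}\label{eq:chain}
 \CC_q[\Grr]\subseteq C_q(\Grr)\subseteq\cU:=\bigcap_\cS\cT(\Phi_\cS).
\end{equation}
The automorphism $z_{ia}\mapsto2z_{ia}$ of $\cF$ multiplies a Laurent monomial of degree $r$ in
the minors by $2^{mr}$. It acts diagonalisably on each $\cT(\Phi_\cS)$, and hence on $\cU$. So
$\cU=\bigoplus_{r\in\ZZ}\cU_r$, where the elements of $\cU_r$ have degree $r$ in every
$\cT(\Phi_\cS)$. Each $\cU_r$ is free over the principal ideal domain $\kk$, being a submodule of
a free module.

\begin{lemma}\label{lem:rank}
The rank of $\cU_r$ is at most $\dim\CC[\Grr]_r$.
\end{lemma}

\begin{proof}
Let $f\in\cU_r$. Substituting $q^{1/2}=1$ and $\Delta_I=D_I$ in its expansion in $\cT(\Phi_\cS)$
gives a rational function $\bar f$. This does not depend on $\cS$. Indeed, given $\cS$ and
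$\cS'$, choose monomials $g$ and $g'$ such that $gf$ and $fg'$ are polynomials in the respective
minors, and specialise the identity $(gf)g'=g(fg')$ of $\cO$.

The $D_I$ have degree one, so they are pairwise non-associate primes of the factorial ring
$\CC[\Grr]$. A prime in the denominator of $\bar f$ must therefore be some $D_I$ such that $I$ is
not a cyclic interval and lies in every $\cS$. But if $I$ is not a cyclic interval, there are
cyclically ordered $a,b,c,d$ with $a,c\in I$ and $b,d\notin I$. Then $I=Kac$ crosses $Kbd$, and a
collection containing $Kbd$ omits $I$. Hence $\bar f\in\CC[\Grr]_r$.

If $\bar f=0$, then $f\in p\cT(\Phi_\cS)$ for every $\cS$, by the algebraic independence of the
$D_I$, $I\in\cS$. So $f\in p\,\cU_r$. Thus $\cU_r/p\,\cU_r$ embeds in $\CC[\Grr]_r$.
\end{proof}

\begin{theorem}\label{thm:equal}
We have $\CC_q[\Grr]=C_q(\Grr)=\cU$ as $\CC[q^{\pm1/2}]$-algebras.
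\end{theorem}

\begin{proof}
Order the exponent matrices of monomials in $\cO$ lexicographically, reading row by row. By the
defining relations, transposing two adjacent generators in a word multiplies it by a power of
$q$, up to a multiple of a word with smaller exponent. By induction on the exponent, every word
is therefore a power of $q$ times the corresponding ordered monomial, plus smaller terms. So in a
product the leading exponents add, and the leading coefficients multiply up to a power of $q$.

The leading term of $\Delta_I$ is $z_{1i_1}\cdots z_{mi_m}$. Let $s_1,\dots,s_N\in\cU_r$ be the
products $\Delta_{I_1}\cdots\Delta_{I_r}$ with $I_1\leq\dots\leq I_r$, so that
$N=\dim\CC[\Grr]_r$. Their leading coefficients are units of $\kk$. Their leading exponents are
distinct, because row $i$ of the exponent records the $i$th entries of $I_1,\dots,I_r$.

Let $f\in\cU_r$ and choose a product $g$ of minors with $gf\in\cO$. The elements $gs_i$ again have
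distinct leading exponents and unit leading coefficients. Whenever $gf$ has the same leading
exponent as some $gs_i$, subtract from $f$ the $\kk$-multiple of $s_i$ that cancels this term.
After at most $N$ steps we are left with $f'\in\cU_r$ such that either $f'=0$, or
$gf',gs_1,\dots,gs_N$ have distinct leading exponents. In the second case $f',s_1,\dots,s_N$ are
linearly independent, contrary to Lemma~\ref{lem:rank}. So $f$ is a $\kk$-linear combination of
the $s_i$, and both inclusions in \eqref{eq:chain} are equalities.
\end{proof}

Extending scalars to $\CC(q^{1/2})$ recovers the generic isomorphism of \cite{JKS2}.

\end{document}
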